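\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\cl}{\mathcal L}
\newcommand{\cj}{\mathcal J}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Explicit pulses of the `abc' system]
{An elementary stability analysis for the explicit pulses of the Boussinesq `abc' system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the spectral stability results of Hakkaev, Stanislavova and Stefanov for M.~Chen's subsonic $\sech^2$ pulses of the Boussinesq `abc' system, $a=c<0$, $b>0$. No index theorem is used. Stability follows from completing a square, and instability from one minimizing sequence. The proof includes the borderline case. It also corrects a coefficient in the arXiv statement of the criterion for standing waves.
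\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The Boussinesq `abc' model}
The subject of this note is the system
\begin{equation}\label{abc}
\left|
\begin{array}{l}
\eta_t+u_x+(\eta u)_x+au_{xxx}-b\eta_{xxt}=0,\\
u_t+\eta_x+uu_x+c\eta_{xxx}-bu_{xxt}=0,
\end{array}
\right.
\end{equation}
with $a=c<0$ and $b>0$. It belongs to the Hamiltonian subfamily of the long wave models of Bona, Chen and Saut \cite{BCS}. Explicit solitary waves were found by Chen \cite{Ch}. For variational results on existence and stability, see \cite{CNS,CQS}.

The spectral stability of Chen's subsonic waves was determined by Hakkaev, Stanislavova and Stefanov \cite{HSS}, whose analysis has recently been applied to waves over a variable bottom \cite{LGMMP}. They transform the linearized operator, locate its essential spectrum, count its non-positive eigenvalues, and then apply a vector version of the index theorem of Kapitula and Stefanov \cite{KS}. Other index theorems for such problems are due to Pelinovsky \cite{Pel} and to Lin and Zeng \cite{LZ1,LZ2}. Our purpose is to show that all these steps can be avoided. Beyond calculus and basic properties of Sobolev spaces, we use only weak compactness and the Hahn--Banach theorem, and these only for instability.

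\subsection{The traveling wave solutions}
Chen's waves are $(\eta,u)=(\vp,\psi)(x-wt)$, where
\begin{equation}\label{waves}
\begin{gathered}
\vp(x)=\eta_0\sech^2\Big(\frac{x}{2\sqrt{|a|}}\Big),\qquad \psi=B\vp,\\
B=\pm\sqrt{\frac{3}{3+\eta_0}},\qquad
w=\pm\frac{3+2\eta_0}{\sqrt{3(3+\eta_0)}}=\frac2B-B .
\end{gathered}
\end{equation}
If $a=-b$, every nonzero $\eta_0>-3$ is allowed. If $a\ne-b$, one takes $\eta_0=-\frac32$, so that $B^2=2$ and $w=0$. The conditions $|w|<1$, $-\frac94<\eta_0<0$ and $1<B^2<4$ are equivalent, and we assume them throughout.

\subsection{The notion of stability}
In the frame of the wave, the linearization of \eqref{abc} is $\mathbf u_t=JL\mathbf u$, where
$$
J=-\p_x(1-b\p_x^2)^{-1}\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
L=\begin{pmatrix}1+a\p_x^2&\psi-w(1-b\p_x^2)\\ \psi-w(1-b\p_x^2)&1+a\p_x^2+\vp\end{pmatrix}.
$$
We use the same notion of stability as \cite{HSS}.

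\begin{definition}
The wave is spectrally unstable if $JL$ has an eigenvalue $\la$ with $\Re\la>0$ and an eigenfunction in $H^2(\mathbf R)\times H^2(\mathbf R)$. If there is no such eigenvalue, the wave is spectrally stable.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{t1}
If $a=c=-b<0$, the waves \eqref{waves} are spectrally stable for every $\eta_0\in(-\frac94,0)$, that is, for every speed $|w|<1$.
\end{theorem}

For the standing waves, put
$$
Q(x)=\tfrac32\sech^2(x/2),\qquad \kappa=\dpr{(1-\p_x^2+Q)^{-1}Q}{Q}.
$$

\begin{theorem}\label{t2}
Let $a=c<0$, $b>0$ and $\eta_0=-\frac32$. The standing waves \eqref{waves} are spectrally stable if and only if
\begin{equation}\label{crit}
\dpr{(a\p_x^2+1-\vp)^{-1}(\vp-b\vp'')}{\vp-b\vp''}\le
8\sqrt{|a|}\Big(\frac92+3\frac{b}{|a|}-\frac3{10}\frac{b^2}{a^2}\Big).
\end{equation}
This condition is equivalent to
$$
\frac b{|a|}\le\beta_*:=1+\frac{9+\sqrt{81+54\kappa}}{\kappa},
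$$
and $9.6<\beta_*<10.5$.
\end{theorem}

\noindent{\bf Remark.} These are Theorems 2 and 3 of the arXiv version of \cite{HSS}, with one necessary correction. That version has $\frac{12}5$ in place of the coefficient $3$ in \eqref{crit}. The slip is in its Section 4.2.1, where the contributions $-\frac32$, $-\frac3{10}$, $-\frac65$ are added up to $-\frac{12}5$; compare \eqref{kdv} below. Its stability range $b/|a|<8.00163$ remains valid, but its instability range $b/|a|>8.82864$ does not: the wave with $b/|a|=9$ is stable. With the right coefficient, the estimates given there place the threshold between $9.44$ and $10.52$. We have not consulted the journal version, which may already contain this correction, and we claim no priority for it.

\section{Preliminaries}

We write $H^k$ for Sobolev spaces on $\mathbf R$, scalar or vector valued, and $\dpr\cdot\cdot$ for both the $L^2$ product and the duality between $H^{-k}$ and $H^k$. From now on, $u$ denotes a pair of functions.

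Rescaling $x$ by $\sqrt{|a|}$ multiplies $JL$ by a positive constant and divides both sides of \eqref{crit} by $\sqrt{|a|}$. We may therefore replace $(a,b)$ by $(-1,\beta)$, where $\beta=b/|a|$. Set
$$
A=1-\p_x^2,\qquad s=B^2-1\in(0,3),\qquad f=Q-\beta Q''.
$$
Then $AQ=Q^2$, $\vp=-2sB^{-2}Q$ and $wB=1-s$. Theorem \ref{t1} is the case $\beta=1$, and Theorem \ref{t2} is the case $s=1$.

\subsection{Some properties of $L$}
In both cases $w(1-\beta\p_x^2)=wA$, so
$$
L=\begin{pmatrix}1&-w\\-w&1\end{pmatrix}A-\frac{2s}{B^2}\begin{pmatrix}0&B\\B&1\end{pmatrix}Q .
$$
Let $T=\left(\begin{smallmatrix}1&2\\B&-B\end{smallmatrix}\right)$. The congruence $X\mapsto T^tXT$ takes the two matrices above to $3\operatorname{diag}(s,3-s)$ and $3B^2\operatorname{diag}(1,-1)$. Hence $T^{-1}JLT=\cj\cl$, where
\begin{gather*}
\cl=\tfrac13T^tLT=\begin{pmatrix}sL_1&0\\0&L_2\end{pmatrix},\qquad L_1=A-2Q,\qquad L_2=(3-s)A+2sQ,\\
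\cj=3T^{-1}J(T^t)^{-1}=-\frac1{3B}\,\p_x(1-\beta\p_x^2)^{-1}\begin{pmatrix}4&1\\1&-2\end{pmatrix}.
\end{gather*}
It thus suffices to study $\cj\cl$. Up to constant factors, $L_1$ and $L_2$ are the scalar operators reached in \cite{HSS} by a chain of transformations.

The operator $\cl$ is real and symmetric, and preserves parity. The operator $\cj$ is real and skew-symmetric, and reverses parity. It is bounded and injective from $H^k$ to $H^{k+1}$ for every integer $k$. Since $L_2\ge3-s>0$, the map $L_2:H^2\to L^2$ is invertible.

From $AQ=Q^2$ we get $L_1Q'=0$, $L_1Q=-Q^2$ and $L_1(xQ')=-2Q''$. Consequently, the vectors
$$
e=(Q',0),\qquad F=(2f,f),\qquad
h=\Big(\frac2s\Big(\frac{\beta-1}2xQ'-Q\Big),\ L_2^{-1}f\Big)
$$
satisfy
\begin{equation}\label{chain}
\cl h=F,\qquad \cj F=-\frac3B\,e,\qquad \cl e=0 .
\end{equation}
Note that $h\in H^2$ is real and even, and that its first component does not vanish at $x=0$.

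Let $E(u)=\dpr{\cl u}{u}$ for $u\in H^1$. In place of an eigenvalue count we use Jacobi's classical completion of the square.

\begin{lemma}\label{square}
Let $u=(p,q)\in H^1$ and $p(0)=0$. Then $E(u)\ge0$. If moreover $u\in H^2$ and $E(u)=0$, then $u$ is a multiple of $e$.
\end{lemma}

\begin{proof}
For $x\neq0$ let $W=Q''/Q'=(Q-1)\coth(x/2)$. Since $L_1Q'=0$, we have $W'+W^2=1-2Q$, and so
$$
|p'|^2+(1-2Q)|p|^2=|p'-Wp|^2+(W|p|^2)'.
$$
The function $W|p|^2$ tends to zero at $\pm\infty$, and also at $0$, where $|p(x)|^2=o(|x|)$. Integrating over the two half-lines gives
$$
E(u)=s\int|p'-Wp|^2\,dx+\dpr{L_2q}{q}\ge0 .
$$
Equality forces $q=0$ and $p=c_\pm Q'$ for $\pm x>0$. If $p\in H^2\subset C^1$, then $c_+=c_-$, because $Q''(0)\ne0$.
\end{proof}

\subsection{The stability criterion}
The Vakhitov--Kolokolov quantity of the problem is
$$
I=\dpr{h}{F}=E(h).
$$

\begin{proposition}\label{p1}
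The wave is spectrally stable if and only if $I\le0$.
\end{proposition}

\begin{proposition}\label{p2}
If $\beta=1$, then $I<0$. If $s=1$, then
\begin{equation}\label{index}
\begin{aligned}
2I&=\dpr{(A+Q)^{-1}f}{f}-8\Big(\frac92+3\beta-\frac3{10}\beta^2\Big)\\
&=\kappa(\beta-1)^2-18(\beta+2).
\end{aligned}
\end{equation}
Moreover, $2.5\le\kappa<2.81$.
\end{proposition}

Theorem \ref{t1} and the criterion \eqref{crit} follow at once. The last polynomial in \eqref{index} is negative at $\beta=0$ and $\beta=9.6$, it is positive at $\beta=10.5$, and its larger root is $\beta_*$. This gives the rest of Theorem \ref{t2}.

Criteria like Proposition \ref{p1} are well known, and our contribution is the short proof. The orthogonality relations in Section \ref{sec:stab} are standard in the theory that goes back to \cite{VK,GSS}. The quotient minimized in Section \ref{sec:inst} is modeled on the one used for Schr\"odinger equations \cite{VK,Gr}. The squared eigenvalue problem and its splitting by parity appear for KdV-type equations in \cite{Pel}, and \cite{LZ2} gives a general theory of systems with this block structure. The theorem of \cite{KS} used in \cite{HSS} assumes $I\neq0$, whereas the argument below needs no such restriction.

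\section{Proof of Proposition \ref{p1}}

\subsection{Stability for $I\le0$}\label{sec:stab}
Let $\cj\cl u=\la u$ with $u\in H^2$ and $\Re\la>0$. The number $\la E(u)=\dpr{\cj\cl u}{\cl u}$ is purely imaginary and $E(u)$ is real, so $E(u)=0$. By \eqref{chain}, we also have $\la\dpr uF=-\dpr{u}{\cl\cj F}=0$.

Choose $\gamma\in\mathbf C$ so that the first component of $u-\gamma h$ vanishes at $0$. Then
$$
E(u-\gamma h)=E(u)-2\Re\dpr{u}{\gamma F}+|\gamma|^2I=|\gamma|^2I\le0 .
$$
By Lemma \ref{square}, $u-\gamma h$ is a multiple of $e$. Hence $\cl u=\gamma F$, and $\la u=\gamma\cj F$ is a multiple of $e$ as well. But then $\cl u=0$, so $\la u=0$ and $u=0$. \qed

\subsection{Instability for $I>0$}\label{sec:inst}
Here all functions are real. Let $Y$ be the even subspace of $H^1$, and let
$$
M=-\cj\cl\cj,\qquad\text{so that}\qquad(\cj\cl)^2=-M\cl .
$$
The operator $M$ is symmetric, preserves parity, and is bounded on every $H^k$. If $y\in L^2$ is even, then $\cj y\in H^1$ is odd, and Lemma \ref{square} gives $\dpr{My}{y}=E(\cj y)\ge0$. Being bounded and non-negative on the even subspace of $L^2$, $M$ satisfies
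\begin{equation}\label{bound}
\|My\|_{L^2}^2\le C\dpr{My}{y},\qquad y\in Y.
\end{equation}

\smallskip
\noindent{\bf Step 1: $E$ takes a negative value on $M(Y)$.}
Let $g_0=(Q,0)$ and $g=g_0-I^{-1}\dpr{g_0}{F}h\in Y$. Then $\dpr gF=0$ and
$$
E(g)=E(g_0)-I^{-1}\dpr{g_0}{F}^2\le E(g_0)=-s\int Q^3\,dx<0 .
$$
It is enough to show that $g$ lies in the $H^1$ closure of $M(Y)$. If it does not, the Hahn--Banach theorem provides an even $z\in H^{-1}$ with $Mz=0$ and $\dpr zg\ne0$. Since $\cj$ is injective, the odd function $\cj z\in L^2$ solves $\cl\cj z=0$. It therefore lies in $H^2$, and is a multiple of $e$ by Lemma \ref{square}. By \eqref{chain} and the injectivity of $\cj$, $z$ is a multiple of $F$. This contradicts $\dpr gF=0$.

\smallskip
\noindent{\bf Step 2: a minimizing sequence.}
For $u=(p,q)$, we have
\begin{equation}\label{split}
E(u)=\Big(s\|p\|_{H^1}^2+\dpr{L_2q}{q}\Big)-2s\int Qp^2\,dx .
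\end{equation}
The bracket is the square of an equivalent norm on $H^1$. The last integral is at most $\frac32\|u\|_{L^2}^2$, and it is continuous along weakly convergent sequences in $H^1$, because $Q$ decays. By \eqref{bound}, \eqref{split} and Step 1,
$$
\inf\{E(My):\ y\in Y,\ \dpr{My}{y}=1\}=-\la^2
$$
for some $\la\in(0,\infty)$. Take a minimizing sequence $y_n$. By \eqref{bound} and \eqref{split}, the sequence $u_n=My_n$ is bounded in $H^1$, so we may assume that it converges weakly to some $u\in Y$. By \eqref{split} again, $E(u)\le-\la^2$. In particular, $u\neq0$.

The quadratic form $E(My)+\la^2\dpr{My}{y}$ is non-negative on $Y$ and tends to zero along $y_n$. The Cauchy--Schwarz inequality for this form yields
$$
\dpr{\cl u_n}{My}+\la^2\dpr{u_n}{y}\to0\qquad\text{for every }y\in Y .
$$
In the limit, the even distribution $M\cl u+\la^2u$ vanishes. That is, $(\cj\cl)^2u=\la^2u$.

\smallskip
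\noindent{\bf Step 3: the eigenfunction.}
The function $v=\la u+\cj\cl u\in L^2$ satisfies $\cj\cl v=\la v$. It is nonzero, since its even part is $\la u$. The equation says that $\p_x\cl v$ is a constant matrix times $(1-\beta\p_x^2)v$. Thus $v\in H^k$ implies $\cl v\in H^{k-1}$, and hence $v\in H^{k+1}$. So $v\in H^2$, and the wave is unstable. \qed

\section{Proof of Proposition \ref{p2}}

\subsection{The case $a=c=-b$}
Here $\beta=1$, so $f=Q^2$. Since $L_2Q=(3+s)Q^2$, we have $h=(-\frac2sQ,\frac1{3+s}Q)$ and
$$
I=\Big(\frac1{3+s}-\frac4s\Big)\int Q^3\,dx<0 .
$$

\subsection{The case of standing waves}
Here $s=1$ and $L_2=2(A+Q)$, so
$$
2I=8\Big\langle\frac{\beta-1}2xQ'-Q,f\Big\rangle+\dpr{(A+Q)^{-1}f}{f}.
$$
With $t=\tanh(x/2)$ we have $Q=\frac32(1-t^2)$ and $Q\,dx=3\,dt$. This gives $\int Q^2=6$ and $\int Q^3=\frac{36}5$, whence $\int Q'^2=\int (Q^3-Q^2)=\frac65$. Integrating by parts, we find $\dpr Qf=6+\frac65\beta$ and $\dpr{xQ'}{f}=-3+\frac35\beta$. Therefore
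\begin{equation}\label{kdv}
\Big\langle\frac{\beta-1}2xQ'-Q,f\Big\rangle=-\frac92-3\beta+\frac3{10}\beta^2 ,
\end{equation}
which proves the first line of \eqref{index}. As a check, at $\beta=1$ both sides of \eqref{kdv} equal $-\int Q^3=-\frac{36}5$.

Next, $f=\beta Q^2+(1-\beta)Q$ and, as in \cite{HSS}, $(A+Q)Q=2Q^2$. Hence
$$
\dpr{(A+Q)^{-1}f}{f}=\frac{18}5\beta^2+6\beta(1-\beta)+\kappa(1-\beta)^2,
$$
and the second line of \eqref{index} follows.

Finally, the Cauchy--Schwarz inequality and the operator inequality $A+Q\ge1+Q$ give
$$
\frac52=\frac{\dpr QQ^2}{\dpr{(A+Q)Q}{Q}}\le\kappa\le\int\frac{Q^2\,dx}{1+Q}
=6-\frac{6\ln(4+\sqrt{15})}{\sqrt{15}}<2.81 .
$$
This completes the proof of Proposition \ref{p2}, and of Theorems \ref{t1} and \ref{t2}. \qed

\medskip
\noindent{\bf Remark.} Although the theorems do not require it, $\kappa$ can be written as an explicit series. The associated Legendre functions $\phi_n=(1-t^2)P_n''(t)$, $n\ge2$, form an orthogonal basis of $L^2(-1,1)$, with
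$$
A\phi_n=\frac{n(n+1)}6Q\phi_n,\qquad
\int_{-1}^1\phi_n^2\,dt=\frac{2\,(n+2)!}{(2n+1)(n-2)!},
$$
and $\int_{-1}^1\phi_n\,dt=2+2(-1)^n$. Let $y=(A+Q)^{-1}Q$. Testing against $\phi_n$ gives $(n^2+n+6)\int y\phi_n\,dt=6\int\phi_n\,dt$. By Parseval's identity,
$$
\kappa=3\int_{-1}^1y\,dt=\sum_{n=2,4,6,\dots}\frac{144\,(2n+1)}{(n-1)n(n+1)(n+2)(n^2+n+6)} .
$$
The first four terms add up to $2.6679\ldots$, and the term with index $n$ is at most $288n^{-5}$. Thus $\frac83<\kappa<2.677$, which gives $9.97<\beta_*<10$.

\end{document}
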